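\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Comment}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\uH}{\underline{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\RDF}{\mathcal{R}_{\mathrm{DF}}}
\newcommand{\RCS}{\mathcal{R}_{\mathrm{CS}}}
\newcommand{\jj}{\mathrm{j}}

\title{Necessary and Sufficient Conditions in Capacity Theorems for the
Fading Interference Channel with a Relay and Feedback Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zahavi and Dabora studied the fading interference channel with a relay that
receives feedback from both destinations. They gave sufficient conditions for
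the optimality of decode-and-forward (DF), with both messages decoded at both
destinations. We determine how far this optimality extends. (1) Their very
strong interference conditions are also necessary for interference to cause no
rate loss. This follows from a corner-point converse that holds for all link
strengths and fading laws. (2) DF achieves the capacity region if and only if
it meets the cut-set bound. We prove this for phase fading, and for every other
fading law when the two destinations have different sum-rate limits. In
particular, for phase fading, the published strong interference theorem is
false wherever it goes beyond the very strong interference theorem. (3) DF is
within an explicit gap of capacity. If each cross link is the strongest link
leaving its source, the gap is at most $1.59$ bits per user for phase fading
and $2.17$ bits per user for Rayleigh fading.
\end{abstract}

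\section{Introduction}

Strong interference is often best handled by decoding it. For the Gaussian
interference channel (IC), Carleial \cite{Carleial} showed that under very
strong interference (VSI) this costs neither user any rate. Sato \cite{Sato81}
showed that under strong interference (SI) it remains optimal, although it
limits the sum-rate.

A relay complicates the matter, because whatever it sends to one destination
is also heard at the other; see \cite{Maric}. Dabora
\cite{Dabora10,Dabora12} studied the IC with a relay under phase fading and
Rayleigh fading, assuming good links from the sources to the relay. Zahavi and
Dabora \cite{ZD} removed this assumption by giving the relay feedback from both
destinations. We call their model the IC with a relay and feedback (ICRF).
Their Theorem~1 states that under VSI the capacity region is a rectangle, and
their Theorem~2 states that under SI it is a pentagon. In both, the relay uses
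decode-and-forward (DF) and each destination decodes both messages. Later work
treated a one-sided channel with weak interference \cite{ZD17} and approximate
capacity for related channels without fading \cite{ZhouYu,Bassi}. We know of no
later sharpening or correction of the two theorems.

Whether the VSI conditions are necessary is a question about corner points:
how large can one rate be when the other is maximal? For the Gaussian IC this
is Costa's problem, solved by Polyanskiy and Wu \cite{PW}; see also Bustin,
Poor and Shamai \cite{BPS} and Gohari and Nair \cite{GN}. Those arguments use
the independence of the desired signal and the interference. In the ICRF the
relay's signal may depend on both messages and on past noise and fading, so
this independence is lost.

Whether DF is optimal under SI is related to a different line of work. Feedback
enlarges the capacity region of the Gaussian broadcast channel \cite{OL}. Wu
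and Wigger \cite{WW} obtained gains for many broadcast channels by forwarding a
description of one receiver's output, which costs that receiver nothing. The
relay of an ICRF is in a position to do the same.

\subsection*{Main Contributions}
Throughout, the six links into the destinations are nonzero, and the links into
the relay are arbitrary.
\begin{itemize}
\item We prove that when one user operates at its interference-free rate, the
sum-rate is bounded as if its destination had to decode both messages
(Theorem~\ref{thm:corner}). Thus \cite[Thm.~1]{ZD} becomes an equivalence.
\item We determine the channels for which DF achieves the capacity region
(Theorem~\ref{thm:DF}). They form a set strictly larger than the VSI regime.
The answer is complete for phase fading. For other fading laws it excludes only
the channels on which two sum-rate limits coincide exactly.
\item It follows that \cite[Thm.~2]{ZD} is incorrect. An elementary example
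exceeds the sum-rate asserted there by a factor that tends to two
(Comment~\ref{rem:example}).
\item We prove a replacement for that theorem, valid for all link strengths up
to an explicit gap (Theorem~\ref{thm:gap}).
\end{itemize}

Section~\ref{sec:model} defines the model and Section~\ref{sec:pre} collects
preliminary facts. The three theorems are proved in
Sections~\ref{sec:VSI}--\ref{sec:gap}, with two lemmas deferred to the
appendices. Section~\ref{sec:concl} states what remains open.

\section{Notations and Channel Model}\label{sec:model}

Logarithms are natural, $\jj$ is the imaginary unit, and $h_b$ is the binary
entropy function. We write $\CN(0,s)$ for the circularly symmetric complex
Normal law of variance $s$, and $\varphi$ for the density of $\CN(0,1)$.

The model is that of \cite{ZD}. Source Tx$_k$ has a message for destination
Rx$_k$, $k=1,2$, and the relay has index $3$. At time $i$,
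\begin{align*}
Y_{k,i}&=H_{1k,i}X_{1,i}+H_{2k,i}X_{2,i}+H_{3k,i}X_{3,i}+Z_{k,i},\qquad k=1,2,\\
Y_{3,i}&=H_{13,i}X_{1,i}+H_{23,i}X_{2,i}+Z_{3,i}.
\end{align*}
The noises are $\CN(0,1)$. All noises and coefficients are mutually independent
and i.i.d.\ in time. Each coefficient has a uniform phase, independent of its
magnitude, and a finite second moment. Put $\tH_k=(H_{1k},H_{2k},H_{3k})$ and
$\mathbf Y=(Y_1,Y_2,Y_3)$, and let $\uH$ collect all eight coefficients. We
assume that no entry of $\tH_1$ or $\tH_2$ is almost surely zero. Under
\emph{phase fading} $|H_{lk}|=a_{lk}$ is constant, and under \emph{Rayleigh
fading} $H_{lk}\sim\CN(0,a_{lk}^2)$.

\begin{definition}
The messages $M_1,M_2$ are independent and uniform over sets of sizes
$e^{nR_1},e^{nR_2}$. In a code of length $n$, $X_k^n$ is a function of $M_k$
for $k=1,2$, and $X_{3,i}$ is a function of $(\mathbf Y^{i-1},\uH^{i-1})$. The
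inputs satisfy $\E|X_{l,i}|^2\le P_l$, where $P_l>0$. Rx$_k$ decodes $M_k$ from
$(Y_k^n,\tH_k^n)$. The capacity region $\mC$ is the closure of the set of rate
pairs for which the error probability can be made to vanish.
\end{definition}

The following quantities are evaluated with independent inputs
$X_l\sim\CN(0,P_l)$. For $\mS\subseteq\{1,2\}$ let
\begin{align*}
D_k(\mS)&=I(X_\mS,X_3;Y_k|X_{\mS^c},\tH_k)
=\E\log\Big(1+|H_{3k}|^2P_3+\sum_{l\in\mS}|H_{lk}|^2P_l\Big),\\
B(\mS)&=I(X_\mS;\mathbf Y|X_{\mS^c},X_3,\uH).
\end{align*}
We write $1$, $2$, $12$ for the nonempty subsets, and put
\[
C_k=D_k(k),\qquad T_k=D_k(12),\qquad T=\min\{T_1,T_2\},\qquad
\bar R_k=\min\{C_k,B(k)\}.
\]
Thus $C_k$ is the interference-free limit of user $k$, and $T_k$ is the
sum-rate limit for decoding both messages at Rx$_k$. With
$\Gamma_l=|H_{l1}|^2+|H_{l2}|^2+|H_{l3}|^2$ we have
$B(l)=\E\log(1+\Gamma_lP_l)$.

Since $T_1-C_1=I(X_2;Y_1|\tH_1)$, and symmetrically for Rx$_2$, the VSI
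conditions of \cite{ZD} read
\begin{equation}\label{eq:VSI}
C_1+C_2\le T .
\end{equation}
The SI conditions of \cite{ZD}, which are implied by \eqref{eq:VSI}, are
\begin{equation}\label{eq:SI}
C_1\le I(X_1;Y_2|X_2,\tH_2),\qquad C_2\le I(X_2;Y_1|X_1,\tH_1).
\end{equation}

\section{Preliminaries}\label{sec:pre}

\subsection{The DF Region and the Cut-Set Bound}
Let $R_\mS=\sum_{k\in\mS}R_k$. Define the sets of nonnegative rate pairs
\begin{align*}
\RDF&=\big\{R_\mS\le\min\{B(\mS),D_1(\mS),D_2(\mS)\}\text{ for }\mS=1,2,12\big\},\\
\RCS&=\big\{R_1\le\bar R_1,\ R_2\le\bar R_2,\ R_1+R_2\le B(12)\big\}.
\end{align*}
By ``DF'' we always mean the scheme behind $\RDF$, in which the relay and both
destinations decode both messages.

\begin{proposition}[{\cite[Prop.~1, Apps.~A and B]{ZD}}]\label{prop:known}
$\RDF\subseteq\mC\subseteq\RCS$. The points $(\bar R_1,0)$ and $(0,\bar R_2)$
are achievable.
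\end{proposition}
The two points come from the same scheme with only one active user and only its
own destination decoding. None of these statements depends on the converse of
\cite[Thm.~2]{ZD}.

\subsection{Mutual Information in Gaussian Noise}
Let $W$ have finite variance and be independent of $Z\sim\CN(0,1)$. The I-MMSE
formula \cite{GSV} states that
\begin{equation}\label{eq:immse}
I(W;\sqrt\gamma\,W+Z)=\int_0^\gamma\E\big|W-\E\{W|\sqrt s\,W+Z\}\big|^2\,ds .
\end{equation}

\begin{lemma}\label{lem:low}
(a) If $W'$ is an independent copy of $W$, then
$I(W;W+Z)\ge\E\{1-e^{-|W-W'|^2/2}\}$.

(b) If $\Theta$ is a uniform phase, $a,b\in\mathbb C$ and $|a|^2\le2$, then
$\E\,e^{-|ae^{\jj\Theta}+b|^2/2}\le e^{-|a|^2/2}$.
\end{lemma}
\begin{proof}
(a) Let $p_w(y)=\varphi(y-\sqrt s\,w)$ and $p=\E\,p_W$. The integrand in
\eqref{eq:immse} is half the mean squared distance between two independent
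samples from the posterior. It therefore equals
$\frac12\E\{|W-W'|^2\int p_Wp_{W'}/p\}$. By the Cauchy--Schwarz inequality,
$\int p_wp_{w'}/p\ge(\int\sqrt{p_wp_{w'}})^2=e^{-s|w-w'|^2/2}$. Integrate over
$s\in[0,1]$.

(b) The expectation is $e^{-(|a|^2+|b|^2)/2}I_0(|ab|)$. The modified Bessel
function satisfies $I_0(x)\le e^{x^2/4}$, so $I_0(|ab|)\le e^{|b|^2/2}$.
\end{proof}

\subsection{Log-Likelihood Ratios}
\begin{lemma}[Pinsker's second inequality]\label{lem:pinsker}
If $D(P\|Q)\le\delta$ and $\iota=\log(dP/dQ)$, then
$\E_P|\iota|\le\delta+\sqrt{2\delta}$.
\end{lemma}
\begin{proof}
We have $\E_P|\iota|=D(P\|Q)+2\E_P\iota^-$ and
$\E_P\iota^-\le\E_P(e^{-\iota}-1)^+$. The last expression is at most the total
variation distance, which is at most $\sqrt{\delta/2}$.
\end{proof}

\section{The Very Strong Interference Conditions Are Necessary}\label{sec:VSI}

\begin{theorem}\label{thm:corner}
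For every ICRF there are constants $K$ and $\gamma_0$ such that, for all
$\gamma\ge\gamma_0$ and all $(R_1,R_2)\in\mC$,
\begin{equation}\label{eq:corner}
R_1>C_1-e^{-\gamma}\quad\Longrightarrow\quad
R_1+R_2\le T_1+K\,\frac{\log\gamma}{\gamma}.
\end{equation}
In particular, $R_1=C_1$ forces $R_2\le I(X_2;Y_1|\tH_1)$. The same holds with
the users exchanged. Consequently $\mC=[0,C_1]\times[0,C_2]$ if and only if the
VSI conditions \eqref{eq:VSI} hold.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:corner}}
The argument has three steps:
\begin{itemize}
\item We introduce a fictitious observation $J^n$ of $X_2^n$ and express $R_1$
by a single-letter difference.
\item We show that this difference can be close to $C_1$ only if the current
symbol of Tx$_2$ is nearly determined by the conditioning variables.
\item We deduce that Rx$_1$ has almost no uncertainty left about $M_2$.
\end{itemize}
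The first step is the familiar telescoping sum, used with an auxiliary receiver
in the manner of \cite{GN}. The second step is the new ingredient.

\subsubsection{Single-Letterization}
Consider a sequence of codes with vanishing error probability and
$R_1>C_1-e^{-\gamma}$. Let $O_i=(Y_{1,i},\tH_{1,i})$ and
$J_i=\sqrt\gamma X_{2,i}+N_i$, where the $N_i$ are i.i.d.\ $\CN(0,1)$ and
independent of the whole system. Put $U_i=(O^{i-1},J_{i+1}^n)$. Since
$I(M_1;J^n)=0$, Fano's inequality gives
\begin{align*}
nR_1-o(n)\le I(M_1;O^n)-I(M_1;J^n)
&=\sum_{i=1}^n\big[I(M_1;O^i,J_{i+1}^n)-I(M_1;O^{i-1},J_i^n)\big]\\
&=\sum_{i=1}^n\big[I(M_1;O_i|U_i)-I(M_1;J_i|U_i)\big].
\end{align*}
Let $Q$ be an independent uniform time index. Set $U=(Q,U_Q)$, $M=M_1$,
$S=X_{2,Q}$ and $H=\tH_{1,Q}$, and let $X_1,X_3,Y,J$ denote
$X_{1,Q},X_{3,Q},Y_{1,Q},J_Q$. The relay is strictly causal and $X_2^n$ depends
only on $M_2$. Hence the current fading and noises are independent of
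$(U,M,X_1,S,X_3)$. For large $n$ we obtain
\begin{equation}\label{eq:hyp}
I(M;Y|U,H)-I(M;J|U)\ge C_1-e^{-\gamma}.
\end{equation}

\subsubsection{A Stability Lemma}
\begin{lemma}\label{lem:stab}
Let $H=(H_1,H_2,H_3)$ be distributed as $\tH_1$ and let $Z,N\sim\CN(0,1)$. Let
$H$, $Z$, $N$ and $(U,M,X_1,S,X_3)$ be independent, where $X_1,S,X_3$ have
second moments at most $P_1,P_2,P_3$. Put $Y=H_1X_1+H_2S+H_3X_3+Z$ and
$J=\sqrt\gamma S+N$. There are $K,\gamma_0$, depending only on the channel,
such that \eqref{eq:hyp} with $\gamma\ge\gamma_0$ implies
\[
I(S;J|U,M)\le K\,\frac{\log\gamma}{\gamma}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:stab}.
\end{proof}

\subsubsection{The Sum-Rate}
By the chain rule and Fano's inequality,
\begin{equation}\label{eq:three}
n(R_1+R_2)\le I(M_1,M_2;O^n)+I(M_2;J^n|M_1,O^n)+H(M_2|M_1,J^n)+o(n).
\end{equation}
The phases are independent and uniform, so all cross terms vanish in the
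variance of $Y_{1,i}$ given the magnitudes of $\tH_{1,i}$. Therefore
\begin{equation}\label{eq:maxent}
h(Y_{1,i}|\tH_{1,i})\le\log\pi e+T_1,
\end{equation}
and the first term in \eqref{eq:three} is at most $nT_1$. The second term equals
\[
\sum_i\big[h(J_i|M_1,O^n,J_{i+1}^n)-\log\pi e\big]
\le\sum_i\big[h(J_i|M_1,U_i)-\log\pi e\big]=nI(S;J|U,M).
\]
For the third term let $\mathcal F_i=(M_1,\mathbf Y^i,\uH^i)$. Both $X_{1,i}$
and $X_{3,i}$ are functions of $\mathcal F_{i-1}$. Given
$(\mathcal F_{i-1},\uH_i,J^n)$, the vector $\mathbf Y_i$ is thus equivalent to
an observation of $X_{2,i}-J_i/\sqrt\gamma$, which has power $1/\gamma$,
through a Gaussian channel with power gain $\Gamma_{2,i}$. Fano's inequality at
Rx$_2$ yields
\[
H(M_2|M_1,J^n)\le\sum_iI(M_2;\mathbf Y_i|\mathcal F_{i-1},\uH_i,J^n)+o(n)
\le n\,\E\Gamma_2/\gamma+o(n).
\]
Lemma~\ref{lem:stab} now gives \eqref{eq:corner}. Letting $\gamma\to\infty$
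shows that $R_1=C_1$ forces $R_2\le T_1-C_1$. Applied to both users, this shows
that $(C_1,C_2)\in\mC$ implies \eqref{eq:VSI}. The reverse implication is
\cite[Thm.~1]{ZD}. \hfill$\blacksquare$

\subsection{Ergodic Phase Fading and Rayleigh Fading}
\begin{corollary}
Under phase fading, both users can attain their interference-free limits
simultaneously if and only if
\[
a_{11}^2P_1+a_{31}^2P_3\le\frac{a_{12}^2P_1}{1+a_{22}^2P_2+a_{32}^2P_3},\qquad
a_{22}^2P_2+a_{32}^2P_3\le\frac{a_{21}^2P_2}{1+a_{11}^2P_1+a_{31}^2P_3}.
\]
\end{corollary}
For Rayleigh fading the exact criterion is \eqref{eq:VSI} itself, with the
expectations $C_k$ and $T_k$ of Section~\ref{sec:model}.

\subsection{Comments}
\begin{remark}
Suppose that $(C_1,\min\{C_2,T_1-C_1\})\in\RDF$. Then Theorem~\ref{thm:corner}
identifies this point as a corner point of $\mC$. By \eqref{eq:pentagon} below,
this applies whenever \eqref{eq:SI} holds and $T_1\le T_2$. Hence one corner
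point is determined exactly for every channel in the SI regime.
\end{remark}
\begin{remark}
The bound \eqref{eq:corner} also holds with one feedback link or with none,
since those codes are special cases of ours. It holds however strong the links
into the relay are.
\end{remark}

\section{The Channels for Which Decode-and-Forward Is Optimal}\label{sec:DF}

\begin{theorem}\label{thm:DF}
Suppose that the channel is subject to phase fading, or that $T_1\ne T_2$. Then
$\mC=\RDF$ if and only if $\RDF=\RCS$, that is, if and only if
\begin{equation}\label{eq:opt}
\bar R_1\le D_2(1),\qquad \bar R_2\le D_1(2),\qquad
\min\{B(12),\bar R_1+\bar R_2\}\le T .
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:DF}}
Conditions \eqref{eq:opt} say that the constraints of $\RDF$ that are absent
from $\RCS$ are redundant. Sufficiency therefore follows from
Proposition~\ref{prop:known}. If either of the first two conditions fails, then
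$(\bar R_1,0)$ or $(0,\bar R_2)$ is achievable and lies outside $\RDF$.

Assume from now on that only the third condition fails. Put
$r_k=T\bar R_k/(\bar R_1+\bar R_2)$. Then $r_1+r_2=T$, and
\begin{equation}\label{eq:slack}
0<r_k<\min\{B(k),D_1(k),D_2(k)\},\qquad r_1+r_2<B(12).
\end{equation}
So at $(r_1,r_2)$ only the sum-rate constraints at the destinations can be
active. We achieve a sum-rate larger than $T$ as follows:
\begin{itemize}
\item We give user 1 a low-rate private message that relaxes the constraint at
Rx$_2$, at a finite cost to Rx$_1$.
\item When $T_1=T_2$, we also give user 2 a private message that relaxes the
constraint at Rx$_1$, at an arbitrarily small relative cost to Rx$_2$.
\item We embed both in a block-Markov DF code and balance the two effects.
\end{itemize}
If $T_1\ne T_2$, label the users so that $T_2<T_1$. If $T_1=T_2$, use the
labeling given by Lemma~\ref{lem:pattern} below.

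\subsubsection{The Private Message of User 1}
Following the idea of \cite{WW}, the relay will forward a quantized output of
Rx$_2$. For a map $q$ with finite range $\mathcal Q$ and Gaussian inputs, let
\[
G=I\big(X_1;Y_1,q(Y_2,\tH_2)\,\big|\,X_2,X_3,\tH_1\big),\qquad
L_k=\E\log(1+|H_{1k}|^2P_1).
\]
Clearly $G\ge L_1$. Along a refining sequence of partitions that generates the
Borel sets, $G$ tends to $\E\log(1+(|H_{11}|^2+|H_{12}|^2)P_1)$, which exceeds
$L_2$. Fix $q$ with $G-L_2>0$ and $r_q=\log|\mathcal Q|>0$.

\subsubsection{The Private Message of User 2}
A \emph{pattern} consists of constants $d',d''\ge0$ and a bounded function
$\beta$. It occupies two channel uses, marked $'$ and $''$. Let $\xi$ be uniform
on $\{-1,1\}$. Tx$_2$ sends $d'\xi$ and then $d''\xi$, and the relay sends $0$
and then $\beta=\beta(\xi,W_2',H_{22}')$. The outputs are
\[
W_k'=H_{2k}'d'\xi+Z_k'\quad(k=1,2,3),\qquad
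W_k''=H_{2k}''d''\xi+H_{3k}''\beta+Z_k''\quad(k=1,2).
\]
Define the rate $\rho$ of the pattern and its cost $\lambda_k$ at Rx$_k$ by
\begin{align*}
\rho&=\min\big\{I(\xi;W_1',W_2',W_3'|\uH'),\ I(\xi;W_2',W_2''|\tH_2',\tH_2'')\big\},\\
\lambda_k&=h(W_k',W_k''|\tH_k',\tH_k'')-2\log\pi e .
\end{align*}

\begin{lemma}\label{lem:pattern}
Consider phase fading with $T_1=T_2$. The users can be labeled so that, for
every $\eta>0$, some pattern satisfies $\rho-\lambda_1>0$ and
$\lambda_2-\rho\le\eta(\rho-\lambda_1)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:pattern}.
\end{proof}

\subsubsection{Code Construction and Encoding}
Fix small $\mu>0$ and $\tau\ge0$. If $T_1\ne T_2$, take $\tau=0$ and omit the
pattern. A block consists of two halves of $n$ channel uses. The $i$th uses of
the two halves form the $i$th \emph{pair}. The first $\mu n$ pairs are of type
A and the rest are of type B.

In block $b$, user $k$ has a common message $m_{k,b}=(m_{k,b}',m_{k,b}'')$,
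each part taking $e^{nR_k^c}$ values, and a private message $w_{k,b}$. Let
$\hat{\mathbf y}_b\in\mathcal Q^{2\mu n}$ list the values of $q(Y_2,\tH_2)$ in
the type A pairs of block $b$. This string is known to Rx$_2$ and, through the
feedback, to the relay.

For each block, independently, generate the following codewords with
independent symbols:
\begin{itemize}
\item Gaussian codewords $\mathbf v_k'(m_{k,b-1},m_{k,b}')$ and
$\mathbf v_k''(m_{k,b-1},m_{k,b}'')$ for the two halves, $k=1,2$;
\item Gaussian relay codewords
$\mathbf v_3(m_{1,b-1},m_{2,b-1},\hat{\mathbf y}_{b-1})$ for the whole block;
\item $\CN(0,P_1)$ codewords $\mathbf u(w_{1,b})$ for the type A pairs;
\item Bernoulli$(\tau)$ flags $\mathbf f(m_{2,b-1})$ and uniform signs
$\boldsymbol\xi(w_{2,b})$, one of each per type B pair.
\end{itemize}
Each node sends its $\mathbf v$-codewords, with two changes. In type A pairs,
Tx$_1$ sends $\mathbf u$ instead. In flagged type B pairs, Tx$_2$ and the relay
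add the pattern to their symbols. All $\mathbf v$-symbols have full power,
except that in type B pairs the variances of $V_2',V_2'',V_3''$ are reduced by
$\tau d'^2,\tau d''^2,\tau\E|\beta|^2$. Every input then has power $P_l$. (As
usual in random coding, one finally lowers the powers by an arbitrarily small
amount.) The indices preceding the first block are fixed, and the last block
carries no new messages. The resulting rate loss vanishes as the number of
blocks grows.

To bound the probability of a first decoding error, we may assume that the
relay always uses the correct indices. The indices of block $b$ are then
independent of its codebooks. Thus the transmitted symbols are independent
across pairs, and every codeword with an incorrect index is independent of
them. The conditions below are the usual ones for joint-typicality decoding.
Private codewords that have not been decoded act as noise.

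\subsubsection{Decoding at the Relay}
At the start of block $b$ the relay knows $m_{1,b-1}$ and $m_{2,b-1}$, and
hence the flags. After the first half it decodes $(m_{1,b}',m_{2,b}')$ from the
unflagged type B positions. This succeeds if
\begin{equation}\label{eq:relay}
R^c_\mS<B(\mS)-o(1),\qquad \mS=1,2,12,
\end{equation}
where $o(1)\to0$ as $\mu,\tau\to0$. It then subtracts the common signals and
obtains $(W_1',W_2',W_3')$ in the flagged pairs. From these it decodes
$w_{2,b}$, at any rate below $(1-\mu)\tau\rho$ per pair. It can therefore form
$\beta$ in the second half. After the second half it decodes
$(m_{1,b}'',m_{2,b}'')$, again under \eqref{eq:relay}.

\subsubsection{Decoding at the Destinations}
The destinations decode backward. Knowing $(m_{1,b},m_{2,b})$, Rx$_k$ recovers
$(m_{1,b-1},m_{2,b-1})$ from block $b$, and Rx$_1$ also recovers
$\hat{\mathbf y}_{b-1}$. Let $V_l$ denote the $\mathbf v$-symbols of node $l$
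in a pair, with the flag included in $V_2$. Let $I_k(\mS)$ be
$I(V_\mS,V_3;Y_k|V_{\mS^c},\tH_k)$ for a pair, averaged over the two types.
Decoding succeeds if
\begin{equation}\label{eq:dest}
2R^c_\mS+2\mu r_q<I_1(\mS)\quad(\mS\subseteq\{1,2\}),\qquad
2R^c_\mS<I_2(\mS)\quad(\mS\ne\varnothing).
\end{equation}
No term $2\mu r_q$ appears at Rx$_2$, because it already knows
$\hat{\mathbf y}_{b-1}$. The destinations then subtract the common signals.
Rx$_1$ decodes $w_{1,b}$ with the help of $\hat{\mathbf y}_b$, at any rate
below $2\mu G$ per pair. Rx$_2$ decodes $w_{2,b}$, at any rate below
$(1-\mu)\tau\rho$ per pair.

\subsubsection{The Achievable Sum-Rate}
The flag is always either known or among the decoded variables. Keeping only
the unflagged type B pairs therefore gives $I_k(\mS)\ge2D_k(\mS)-o(1)$. By
\eqref{eq:slack} and $D_1(\varnothing)>0$, conditions \eqref{eq:relay} and
\eqref{eq:dest} hold for $(R_1^c,R_2^c)$ near $(r_1,r_2)$ and small $\mu,\tau$,
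except possibly \eqref{eq:dest} with $\mS=12$. We evaluate these two remaining
conditions to first order.

A type A pair contributes $2T_k-2L_k$ to $I_k(12)$. A type B pair contributes
$h(Y_k|\tH_k)-2\log\pi e-\tau\lambda_k$, which equals $2T_k$ if $\tau=0$. If
$\tau>0$ we are in phase fading, and each of the two outputs has power exactly
$e^{T_k}$. Hence
\[
h(Y_k|\tH_k)=2\log\pi e+2T_k-\E\,D\big(P_{Y_k|\tH_k}\,\|\,\Pi\big),
\]
where $\Pi$ is the product of two $\CN(0,e^{T_k})$ laws.

The law $P_{Y_k|\tH_k}$ is a mixture of two components. The unflagged component
is Gaussian with variances $e^{T_k}-O(\tau)$, so its density relative to $\Pi$
is $1+O(\tau)$ in $L^2(\Pi)$. In the flagged component the first output, and
the second output given the first, are mixtures of bounded shifts of those
Gaussians. Its relative density is thus bounded in $L^2(\Pi)$, and it has
weight $\tau$. Since $D\le\chi^2$, the divergence is $O(\tau^2)$, uniformly in
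$\tH_k$. Consequently
\[
I_k(12)\ge2T_k-2\mu L_k-(1-\mu)\tau\lambda_k-O(\tau^2).
\]
Now add the private rates and use $G\ge L_1$. Any value of $2(R_1+R_2)$ that is
below both of the following numbers is achievable:
\begin{align}
&2T_1-2\mu r_q+(1-\mu)\tau(\rho-\lambda_1)-O(\tau^2),\label{eq:s1}\\
&2T_2+2\mu(G-L_2)-(1-\mu)\tau(\lambda_2-\rho)-O(\tau^2).\label{eq:s2}
\end{align}
If $T_2<T_1$ and $\tau=0$, both exceed $2T$ for small $\mu$.

If $T_1=T_2$, take a pattern from Lemma~\ref{lem:pattern} with
$\eta=(G-L_2)/(4r_q)$. Put $x=\rho-\lambda_1>0$ and $2\mu=\tau x/(2r_q)$. Then
\eqref{eq:s1} is at least $2T+\tau x/2-O(\tau^2)$, and \eqref{eq:s2} is at
least $2T+\tau\eta x-O(\tau^2)$. Both exceed $2T$ for small $\tau$. In either
case $\mC\ne\RDF$. \hfill$\blacksquare$

\subsection{The Strong Interference Regime}
Assume \eqref{eq:SI}. The term $I(X_1;Y_2|X_2,\tH_2)$ is at most $D_2(1)$ and
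is strictly smaller than $B(1)$, and symmetrically for user 2. Also
\[
B(12)=B(1)+I(X_2;\mathbf Y|X_3,\uH)>C_1+I(X_2;Y_1|\tH_1)=T_1 .
\]
It follows that
\begin{equation}\label{eq:pentagon}
\RDF=\{R_1\le C_1,\ R_2\le C_2,\ R_1+R_2\le T\},
\end{equation}
and that \eqref{eq:opt} reduces to \eqref{eq:VSI}. The region
\eqref{eq:pentagon} is the one asserted to be $\mC$ in \cite[Thm.~2]{ZD}.

\begin{corollary}\label{cor:SI}
Let the SI conditions \eqref{eq:SI} hold. Under phase fading,
\eqref{eq:pentagon} is the capacity region if and only if the VSI conditions
\eqref{eq:VSI} hold. The same is true under Rayleigh fading, or any other
fading law, provided that $T_1\ne T_2$.
\end{corollary}

\subsection{Comments}
\begin{remark}\label{rem:example}
The gain in the proof above is small, but the true gain can be unbounded.
Consider phase fading with $P_1=P_2=P_3=1$, $A\ge2$, and
\begin{gather*}
a_{11}^2=a_{32}^2=A,\qquad a_{22}^2=a_{31}^2=1,\qquad a_{21}^2=2(1+A),\\
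a_{12}^2=a_{23}^2=(1+A)^2,\qquad a_{13}^2=(1+A)^3 .
\end{gather*}
Conditions \eqref{eq:SI} hold with equality, and $T=T_1=\log(4+3A)$. Use
Gaussian codebooks, and let Tx$_2$ transmit with power $1/(1+A)$. The relay
decodes $X_1$ and then $X_2$ from $Y_3$, and sends the message of user 2 at full
power in the next block. Rx$_1$ treats $X_2$ and $X_3$ as noise, and its total
noise power is $4$. Rx$_2$ decodes $X_1$ and then $X_3$. In each of these steps
the ratio of signal to interference plus noise is at least $A/4$. Hence
\[
R_1=R_2=\log(1+A/4)
\]
is achievable, and $(R_1+R_2)/T\to2$ as $A\to\infty$. For $A=100$ the sum-rate
is $9.40$ bits, against $8.25$ bits in \eqref{eq:pentagon}.

This scheme uses no feedback, and the channel satisfies
$a_{lk}^2P_l+a_{3k}^2P_3\le a_{l3}^2P_l$ for $l,k\in\{1,2\}$. It therefore also
contradicts the partial feedback statement \cite[Thm.~4]{ZD}, and the statement
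without feedback \cite[Thm.~2]{Dabora10} as quoted in \cite[Sec.~V]{ZD}.
\end{remark}
\begin{remark}
The converse in \cite[Sec.~V]{ZD} restricts attention to independent Gaussian
codebooks of full power. It shows that these can be decoded at the unintended
destination, but not that an arbitrary code can be. In
Comment~\ref{rem:example} the message of user 2 reaches the relay at a power
too low for Rx$_1$.
\end{remark}
\begin{remark}
Conditions \eqref{eq:opt} cover more than VSI. Scaling up $H_{31}$ and $H_{32}$
makes every $D_k(\mS)$ large and leaves $B(\mS)$ unchanged. Eventually
\eqref{eq:opt} holds and \eqref{eq:VSI} fails. The capacity region is then
$\{R_\mS\le B(\mS)\}$, however weak the cross links are.
\end{remark}

\section{The Gap Between Decode-and-Forward and Capacity}\label{sec:gap}

Define
\[
\Delta_1=\E\log\frac{1+\Gamma_1P_1}{1+|H_{12}|^2P_1},\qquad
\Delta_2=\E\log\frac{1+\Gamma_2P_2}{1+|H_{21}|^2P_2}.
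\]
\begin{theorem}\label{thm:gap}
For every ICRF, each $(R_1,R_2)\in\mC$ satisfies
\begin{equation}\label{eq:gap}
R_1+R_2\le\min\{T_1+\Delta_2,\ T_2+\Delta_1\},
\end{equation}
and $\big((R_1-\Delta_1)^+,(R_2-\Delta_2)^+\big)\in\RDF$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:gap}}
We use a genie argument of the standard type \cite{Kramer04}, and give Rx$_2$
the message $M_1$ and all the outputs. With $O_i$ and $\mathcal F_i$ as in
Section~\ref{sec:VSI}, let
$\phi_i(s)=I(X_{2,i};\sqrt s\,X_{2,i}+Z|\mathcal F_{i-1})$. Since
$\mathcal F_{i-1}$ determines $X_{1,i}$ and $X_{3,i}$,
\[
h(Y_{1,i}|M_1,O^{i-1},\tH_{1,i})\ge h(Y_{1,i}|\mathcal F_{i-1},\uH_i)
=\log\pi e+\E\,\phi_i(|H_{21}|^2).
\]
Fano's inequality and \eqref{eq:maxent} give
\begin{align*}
nR_1&\le I(M_1;O^n)+o(n)\le nT_1-\sum_i\E\,\phi_i(|H_{21}|^2)+o(n),\\
nR_2&\le\sum_iI(M_2;\mathbf Y_i|\mathcal F_{i-1},\uH_i)+o(n)
=\sum_i\E\,\phi_i(\Gamma_2)+o(n).
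\end{align*}
By \eqref{eq:immse} and the error of the linear estimator,
$\phi_i'(s)\le P_2/(1+sP_2)$. Hence
$\E\{\phi_i(\Gamma_2)-\phi_i(|H_{21}|^2)\}\le\Delta_2$. Adding the two bounds,
and then exchanging the users, proves \eqref{eq:gap}.

Let $R_k'=(R_k-\Delta_k)^+$. This pair lies in $\RCS$. Moreover
$R_2'\le B(2)-\Delta_2=\E\log(1+|H_{21}|^2P_2)\le D_1(2)$. If $R_2'>0$, then
$R_1'+R_2'\le T_1$ by \eqref{eq:gap}. Otherwise $R_1'+R_2'\le C_1\le T_1$. The
constraints at Rx$_2$ follow by symmetry. \hfill$\blacksquare$

\subsection{Ergodic Phase Fading and Rayleigh Fading}
\begin{corollary}\label{cor:gap}
Suppose that $a_{12}\ge\max\{a_{11},a_{13}\}$ and
$a_{21}\ge\max\{a_{22},a_{23}\}$. For all powers and all $a_{31},a_{32}$, DF is
within $\log_23<1.59$ bits per user of capacity under phase fading, and within
$\frac32\log_2e<2.17$ bits per user under Rayleigh fading.
\end{corollary}
\begin{proof}
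We have $\Delta_2\le\E\log(\Gamma_2/|H_{21}|^2)$. Under phase fading this is at
most $\log3$. Under Rayleigh fading it is at most
$\E\log((E_1+E_2+E_3)/E_1)=3/2$, where the $E_l$ are i.i.d.\ exponential. The
same bounds hold for $\Delta_1$.
\end{proof}

\subsection{Comments}
\begin{remark}
The conditions on $a_{13}$ and $a_{23}$ cannot be dropped from
Corollary~\ref{cor:gap}. In Comment~\ref{rem:example},
$\Delta_2=\log A+O(1)$, and the scheme given there meets \eqref{eq:gap} to
within a constant.
\end{remark}

\section{Conclusions}\label{sec:concl}
In the ICRF, interference is harmless exactly under the VSI conditions of
\cite{ZD}. Under phase fading, and under any fading law when $T_1\ne T_2$,
decoding both messages everywhere is optimal exactly when it meets the cut-set
bound. The SI regime of the ordinary IC thus has no exact counterpart for these
channels, though it survives up to a constant gap when each cross link is the
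strongest link leaving its source.

Two questions remain open. We do not know whether Theorem~\ref{thm:DF} holds
for Rayleigh fading with $T_1=T_2$, which includes the symmetric channel. We
also do not determine the whole capacity region outside \eqref{eq:opt}, even to
within a constant gap when the links into the relay are very strong.

\appendices

\section{Proof of Lemma \ref{lem:stab}}\label{app:stab}
Below, $K$ and $c$ are positive constants that depend only on the channel and
may change from line to line. We take $\gamma$ sufficiently large. Put
$W=Y-Z$ and $\sigma^2=1+|H_1|^2P_1+|H_3|^2P_3$, so that $C_1=\E\log\sigma^2$.
Put
\[
\kappa_0=\E\{|H_2|^2/\sigma^2\},\qquad\kappa_1=\E|H_2|^2 .
\]
Our assumption on the links gives $\kappa_0<\kappa_1$.

\subsection{A Basic Inequality}
For $0<s\le\gamma$ let $J_s=sS+N_s$. Here $N_s\sim\CN(0,s)$ is a complex
Brownian motion with $N_\gamma=\sqrt\gamma N$, independent of the remaining
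variables. Then $J_\gamma=\sqrt\gamma J$, and $J_s$ is a degraded version of
$J_\gamma$ with signal-to-noise ratio $s$. Define
\[
\hat S_s=\E\{S|U,J_s\},\qquad v(s)=\E|S-\hat S_s|^2,\qquad
w(s)=\E\big|S-\E\{S|U,M,J_s\}\big|^2 .
\]
We have $w(s)\le v(s)\le1/s$, and $v$ is nonincreasing. By \eqref{eq:immse},
\[
g(s):=I(M;J|U)-I(M;J_s|U)=\int_s^\gamma\big(v(t)-w(t)\big)\,dt .
\]
Let $q_s$ be the density of $\CN(0,\sigma^2)$ shifted by $H_2\hat S_s$. Define
three nonnegative quantities:
\begin{gather*}
\alpha_1(s)=I(W;Y|U,M,J_s,H),\qquad \alpha_2(s)=I(M;J_s|U,Y,H),\\
\alpha_3(s)=\E\log\frac{p(Y|U,J_s,H)}{q_s(Y)} .
\end{gather*}
Expanding $I(M;Y,J_s|U,H)$ in two ways gives
\begin{align*}
I(M;Y|U,H)-I(M;J|U)&=I(M;Y|U,J_s,H)-\alpha_2(s)-g(s)\\
&=h(Y|U,J_s,H)-\log\pi e-\alpha_1(s)-\alpha_2(s)-g(s).
\end{align*}
Given the magnitudes of $H$, the uniform phases show that the second moment of
$Y-H_2\hat S_s$ is at most $\sigma^2+|H_2|^2v(s)$. Therefore
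\[
h(Y|U,J_s,H)=-\E\log q_s(Y)-\alpha_3(s)\le\log\pi e+C_1+\kappa_0v(s)-\alpha_3(s).
\]
Together with \eqref{eq:hyp}, this yields
\begin{equation}\label{eq:basic}
\alpha_1(s)+\alpha_2(s)+\alpha_3(s)+g(s)\le e^{-\gamma}+\kappa_0v(s).
\end{equation}

\subsection{The Error $v(\gamma)$ Is Exponentially Small}
Let $(X_1',S',X_3')$ be a conditionally independent copy of $(X_1,S,X_3)$ given
$(U,M,J_s)$. Apply Lemma~\ref{lem:low}(a) conditionally, and average over the
phase of $H_2$ using Lemma~\ref{lem:low}(b). This gives
\[
\alpha_1(s)\ge\E\,\chi(|S-S'|^2),\qquad
\chi(x)=\E\big\{(1-e^{-|H_2|^2x/2})\,\mathbf 1\{|H_2|^2x\le2\}\big\}.
\]
By dominated convergence, $\chi(x)/x\to\kappa_1/2$ as $x\to0$. Fix
$\kappa\in(\kappa_0,\kappa_1)$ and $r>0$ such that $\chi(x)\ge\kappa x/2$ for
$x\le r^2$. Both $S-J_s/s$ and $S'-J_s/s$ are $\CN(0,1/s)$, so
\[
\E\big\{|S-S'|^2\mathbf 1\{|S-S'|>r\}\big\}\le8\,(r^2/4+1/s)\,e^{-sr^2/4}.
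\]
Since $\E|S-S'|^2=2w(s)$, we get $\alpha_1(s)\ge\kappa w(s)-Ke^{-c\gamma}$ for
$s\in[\gamma/2,\gamma]$. Insert this in \eqref{eq:basic} and use $w=v+g'$:
\[
g(s)+\kappa g'(s)+(\kappa-\kappa_0)v(s)\le Ke^{-c\gamma}
\qquad\text{for almost all }s\in[\gamma/2,\gamma].
\]
Multiply by $e^{s/\kappa}$ and integrate over this interval. Using
$g(\gamma)=0$, $g(\gamma/2)\le\log2$ and $v(s)\ge v(\gamma)$, we obtain
\[
(\kappa-\kappa_0)\,v(\gamma)\le Ke^{-c\gamma}+\frac{\log2}{e^{\gamma/(2\kappa)}-1}.
\]
Applying \eqref{eq:basic} once more, at $s=\gamma$, gives
\begin{equation}\label{eq:delta}
v(\gamma),\ \alpha_1(\gamma),\ \alpha_2(\gamma),\ \alpha_3(\gamma)\ \le\
\delta:=Ke^{-c\gamma}.
\end{equation}

\subsection{An Estimator of $S$ from $(U,M)$}
The bound on $v(\gamma)$ concerns an estimator that uses $J$. We now build one
that does not. Write $\hat S=\hat S_\gamma$ and $\Omega=(U,M,J,X_1,S,X_3)$. For
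all $h$ and $y$ define
\begin{align*}
f(h,y)&=\log\frac{p(y|U,M,h)}{p(y|U,h)},\\
\Lambda(h,y)&=-|y-h_1X_1-h_2S-h_3X_3|^2+\frac{|y-h_2\hat S|^2}{\sigma^2(h)}
+\log\sigma^2(h)+\log\frac{p(J|U,M)}{p(J|U)} .
\end{align*}
The function $f$ is determined by $(U,M)$, and $\Lambda$ is determined by
$\Omega$. Since $H$ is independent of $\Omega$, Bayes' rule gives
\[
\Lambda(H,Y)-f(H,Y)=\log\frac{\varphi(Y-W)}{p(Y|U,M,J,H)}
+\log\frac{p(J|U,M,Y,H)}{p(J|U,Y,H)}+\log\frac{p(Y|U,J,H)}{q_\gamma(Y)} .
\]
The three terms are log-likelihood ratios with means
$\alpha_1(\gamma),\alpha_2(\gamma),\alpha_3(\gamma)$. By
Lemma~\ref{lem:pinsker} and \eqref{eq:delta}, their sum has absolute mean at
most $8\sqrt\delta$. Hence
\begin{equation}\label{eq:close}
\Pr\big\{|\Lambda(H,Y)-f(H,Y)|>\delta^{1/4}\big\}\le8\delta^{1/4}.
\end{equation}

We transfer \eqref{eq:close} to test points that are independent of $\Omega$.
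Choose a constant $b$ such that the set
\[
\mathcal H=\big\{h:\ \textstyle\max_l|h_l|\le b,\ \ |h_2|\ge1/b,\ \
\sigma^2(h)\ge1+1/b\big\}
\]
has probability $p_0>0$. Let $H^+$ have the law of $H$ conditioned on
$\mathcal H$, and let $Y^0\sim\CN(0,1)$, independently of each other and of
$\Omega$. Let $H^-$ be $H^+$ with the sign of its second entry reversed. It has
the same law as $H^+$. Define
\[
L^2=\tfrac1{64}\log(1/\delta),\qquad
\mathcal G=\{b(|X_1|+|S|+|X_3|)\le L\}.
\]
Markov's inequality gives $\Pr(\mathcal G^c)\le K/\gamma$.

For $z\in\{0,1,\jj\}$, the law of $(\Omega,H^\pm,Y^0+z)$ has density
\[
p_0^{-1}\,\mathbf 1\{H\in\mathcal H\}\,\varphi(Y-z)/\varphi(Y-W)
\]
relative to the law of $(\Omega,H,Y)$. Its second moment on $\mathcal G$ is at
most $p_0^{-1}e^{2(L+1)^2}\le p_0^{-1}\delta^{-1/8}$. Apply the
Cauchy--Schwarz inequality to \eqref{eq:close}. Outside an event of probability
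at most $K/\gamma+K\delta^{1/16}$, we have
\begin{equation}\label{eq:six}
|\Lambda-f|\le\delta^{1/4}\qquad\text{at all six points }(H^\pm,Y^0+z).
\end{equation}

For a function $F(h,y)$ define the mixed difference
\[
\partial_zF=F(H^+,Y^0+z)-F(H^+,Y^0)-F(H^-,Y^0+z)+F(H^-,Y^0).
\]
With $\sigma^2=\sigma^2(H^+)=\sigma^2(H^-)$, direct expansion gives
$\partial_z\Lambda=4\,\mathrm{Re}\{z^*H_2^+(S-\hat S/\sigma^2)\}$. Therefore
\[
\frac{\partial_1\Lambda+\jj\,\partial_\jj\Lambda}{4H_2^+(1-\sigma^{-2})}
=S+\frac{S-\hat S}{\sigma^2-1}.
\]
Let $\tilde S$ be the left-hand side with $f$ in place of $\Lambda$. It is a
function of $(U,M,H^+,Y^0)$. By \eqref{eq:delta},
$\Pr\{|S-\hat S|>\delta^{1/4}\}\le\delta^{1/2}$. Combining this with
\eqref{eq:six} and the definition of $\mathcal H$, we find that the event
$\mathcal E=\{|\tilde S-S|>K\delta^{1/4}\}$ has probability $p\le K/\gamma$.

\subsection{Completion of the Proof}
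The pair $(H^+,Y^0)$ is independent of $\Omega$, so it can be added to the
conditioning in $I(S;J|U,M)$. The noise $N$ is independent of
$(U,M,H^+,Y^0,S)$, and these variables determine $\mathcal E$. Given
$\mathcal E^c$, the symbol $S$ is within $K\delta^{1/4}$ of $\tilde S$. Given
$\mathcal E$, its second moment is at most $P_2/p$. Revealing the indicator of
$\mathcal E$ and using the Gaussian bound on entropy, we get
\[
I(S;J|U,M)\le h_b(p)+\log(1+K\gamma\delta^{1/2})
+p\log\Big(1+\frac{\gamma P_2}{p}\Big)\le K\,\frac{\log\gamma}{\gamma}.
\]
\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:pattern}}\label{app:pattern}
Suppose that $a_{22}a_{31}=a_{21}a_{32}$ and $a_{11}a_{32}=a_{12}a_{31}$. Then
$(a_{12},a_{22},a_{32})$ is proportional to $(a_{11},a_{21},a_{31})$, and
$T_1=T_2$ makes the two vectors equal. After relabeling the users if necessary,
one of the following two cases therefore applies.

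\subsection{The Case $\nu:=|a_{22}a_{31}-a_{21}a_{32}|>0$}
We arrange that the second transmission occasionally cancels at Rx$_1$ but
never at Rx$_2$. Let $\psi(s)=H(\xi|\sqrt s\,\xi+Z)$, a decreasing function of
$s$. The error probability of the sign detector is $p_e=e^{-s(1+o(1))}$, and
$2p_e\log2\le\psi(s)\le h_b(p_e)$. Hence $\psi(s)=e^{-s(1+o(1))}$ as
$s\to\infty$.

Under phase fading $\Gamma_2$ is a constant, and $\Gamma_2>a_{21}^2$. For large
$d$, choose
\[
d'=d,\qquad d''=a_{31}\tilde d,\qquad\beta=a_{21}\tilde d\,\xi,\qquad
\text{where }\ \tilde d=d\sqrt{\Gamma_2}/\nu .
\]
The relay sees $\xi$ at signal-to-noise ratio $\Gamma_2d^2$ in the first use.
Rx$_2$ sees it at a ratio of at least $\nu^2\tilde d^2=\Gamma_2d^2$ in the
second use. Thus
\[
\rho=\log2-\psi(\Gamma_2d^2),\qquad\lambda_2\le\log2 .
\]
At Rx$_1$, with $\Theta$ a uniform phase,
\[
\log2-\lambda_1=\E\,\psi\big(a_{21}^2d^2+a_{21}^2a_{31}^2\tilde d^2\,|1+e^{\jj\Theta}|^2\big)
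\ge\frac cd\,\psi(a_{21}^2d^2+1),
\]
because the second term in the argument is at most $1$ with probability at
least $c/d$, for some constant $c>0$. Since $\Gamma_2>a_{21}^2$, the ratio
$(\log2-\rho)/(\log2-\lambda_1)$ tends to zero as $d\to\infty$. Both assertions
follow for large $d$.

\subsection{The Case $a_{l1}=a_{l2}$ for $l=1,2,3$}
Here the relay sends the estimation error of Rx$_2$, as in \cite{OL}. Take
$d'=1$, $d''=0$ and $\beta=\alpha\zeta$, where $\alpha>0$ is small and
$\zeta=\xi-\E\{\xi|W_2',H_{22}'\}$. Let
\[
I^*=I(\xi;W_1'|H_{21}')=I(\xi;W_2'|H_{22}'),\qquad m=\E\zeta^2>0 .
\]
Given the first observation of Rx$_2$, the symbol $\beta$ equals $\alpha\xi$
plus a known constant. So \eqref{eq:immse} gives
\[
\lambda_2=I(\xi;W_2',W_2''|\tH_2',\tH_2'')=I^*+a_{32}^2\alpha^2m+o(\alpha^2).
\]
Let $m_1$ be the least mean squared error in estimating $\zeta$ from
$(W_1',H_{21}')$. Then $m_1<m$, because $\zeta$ has mean zero and
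\[
\E\{\zeta\,(H_{21}')^*W_1'\}=a_{21}^2\,\E\{\zeta\xi\}=a_{21}^2m\ne0 .
\]
The Gaussian bound on $h(W_1''|W_1',\tH_1',\tH_1'')$ yields
$\lambda_1\le I^*+a_{31}^2\alpha^2m_1$. Finally,
$I(\xi;W_1',W_2',W_3'|\uH')$ is strictly larger than $I^*$ and does not depend
on $\alpha$. Since $a_{31}=a_{32}$, for small $\alpha$ we have
$\rho=\lambda_2>\lambda_1$. \hfill$\blacksquare$

\end{document}
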